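\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On Exact Thresholds for Coloring Games in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In the balanced Ramsey game, $r$ random edges arrive in each step and must
  immediately receive $r$ different colors. In the online Ramsey game, a single
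  random edge arrives and may receive any of $r$ colors. In both games the player
  tries to delay the first monochromatic copy of a fixed graph $F$. We show that
  for all $F$ and $r$ and every rational $\alpha$, the threshold of either game
  equals $n^\alpha$ up to constant factors or differs from it by a power of $n$,
  and that a finite computation tells which. In particular, it is decidable
  whether the balanced Ramsey game has the same threshold as the Achlioptas game.
  The proof rests on a local--global principle for the deterministic
  Builder--Painter game with a density restriction: at a rational density, the
  winner does not change if only subgraphs of bounded size are restricted. This
  answers a question of Belfrage, Mütze and Spöhel whenever the online Ramsey
  density is rational. Whether it can be irrational remains open.
\end{abstract}

\maketitle

\section{Introduction}

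\subsection{The balanced Ramsey game}
Fix a graph $F$ and an integer $r\geq 2$. A single player, called Painter, watches
a random graph grow on $n$ initially isolated vertices. Every step brings $r$ new
edges, chosen uniformly among the pairs not seen so far, and she has to distribute
the colors $1,\dotsc,r$ among them at once, one color per edge. She loses when a
monochromatic copy of $F$ appears. This is the \emph{balanced Ramsey game} of
Marciniszyn et al.~\cite{MMS}. A function $N_0(n)$ is a \emph{threshold} of the
game if for $N\ll N_0$ some strategy a.a.s.\ survives $N$ steps, while for
$N\gg N_0$ every strategy a.a.s.\ loses within $N$ steps.\footnote{Here $f\ll g$
and $g\gg f$ both mean $f=o(g)$, and a.a.s.\ stands for `with probability $1-o(1)$
as $n\to\infty$'. Logarithms are natural.}

Thresholds were found in~\cite{MMS} for cycles and two colors, and by Prakash et
al.~\cite{PST} for a larger class of graphs and more colors. An upper bound always
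comes from the \emph{Achlioptas game}~\cite{KLS}, in which only copies of $F$ in
color~$1$ count. Mütze et al.~\cite{MST} solved that game completely: its threshold
is $n^\alpha$ for an explicit rational number $\alpha=\alpha(F,r)\in[0,2)$.
Krivelevich et al.~\cite{KSS} asked whether the two thresholds agree for all
non-forests. Gugelmann and Spöhel~\cite{GS} showed that they do not, the
counterexamples being cycles joined at a vertex. They also proved that the vertex
analogues of the two games always have the same threshold. This left the edge
version of the balanced game without a general solution.

\subsection{The online Ramsey game}
In the \emph{online Ramsey game} of Friedgut et al.~\cite{FKRRT}, edges arrive one
at a time and Painter may use any of the $r$ colors. Marciniszyn et al.~\cite{MSS1}
derived from a greedy strategy a lower bound $n^\alpha$, with $\alpha$ explicit and
rational, for all non-forests. This bound is not always tight. It is tight for a
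class of graphs that contains cliques and cycles, by~\cite{MSS2} for $r=2$ and by
Noever~\cite{Noever} for all $r$.

Belfrage et al.~\cite{BMS} replaced the random process by an opponent, Builder, who
has to keep the ratio of edges to vertices at most $d$ in every subgraph. The
infimum $m_2^*(F,r)$ of all $d$ for which Builder wins is the \emph{online Ramsey
density}. They proved that a win for Builder gives an upper bound of $n^{2-1/d}$ on
the threshold, and asked whether the threshold always equals
$n^{2-1/m_2^*(F,r)}$~\cite[Question~11]{BMS}. They confirmed this for forests, and
for cycles with two colors. For the vertex analogue, Mütze et al.~\cite{MRS} proved
that the answer is yes, that the density is a computable rational number, and that
the infimum is attained.

The difficulty is that a random graph obeys Builder's restriction only in its small
subgraphs. Offline, this makes a real difference. A graph in which all subgraphs
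have ratio at most $2$ is $5$-colorable, so it has a $2$-edge-coloring without
monochromatic triangles. For large $C$ the random graph $G(n,Cn^{-1/2})$ a.a.s.\
has no such coloring~\cite{RR}, although its subgraphs of bounded size a.a.s.\ have
ratio at most~$2$.

\subsection{A common setting}\label{sec:setting}
A \emph{coloring game} is given by an integer $k\geq1$, a nonempty finite set
$\Gamma$ of multisets of $k$ colors, and a nonempty finite family $\cF$ of
edge-colored graphs, each with at least one edge and w.l.o.g.\ without isolated
vertices. In every step a \emph{move}, that is, a set of $k$ pairs of vertices, is
drawn uniformly from the pairs not seen before. Painter colors these $k$ edges so
that their colors form a multiset in $\Gamma$. She loses once the board contains a
\emph{forbidden copy}, that is, a member of $\cF$ with its prescribed colors. The
balanced Ramsey game has $k=r$, and the online Ramsey game has $k=1$. We write $q$
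for the number of ways to color a move, and $f$ for the largest number of edges in
a member of~$\cF$.

The board is a \emph{$k$-matched graph}: a vertex set together with a family of
moves on it, no two of which contain the same pair. A subgraph $H$ consists of some
of the vertices and some of the moves on these vertices. We denote their numbers by
$v(H)$ and $\kappa(H)$, and for a real number $\theta>2k-2$ we set
\[
  \mu(H)=\mu_\theta(H):=v(H)-\theta\cdot\kappa(H).
\]
After $n^{2k-\theta}$ steps, the expected number of copies of $H$ is of order
$n^{\mu(H)}$.

In the deterministic \emph{$\theta$-game}, Builder picks a finite vertex set and
then chooses the moves himself. He has to keep the board \emph{legal}, which means
that $\mu(H)\geq0$ for every subgraph $H$ with at least one move. In the
\emph{strict $\theta$-game}, legal means that $\mu(H)>0$ for all these subgraphs. We
say that Builder wins if he can force a forbidden copy, and that Painter wins
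otherwise. Let
\[
  \theta^*:=\sup\bigl(\{2k-2\}\cup\{\theta>2k-2 \mid \text{Builder wins the $\theta$-game}\}\bigr).
\]
Clearly $\theta^*\leq 2k$, and for the online Ramsey game $\theta^*=1/m_2^*(F,r)$.

Both Ramsey games have $\theta^*>2k-2$. Indeed, Builder can present the edges of a
clique that is large enough for Ramsey's theorem, each one together with $k-1$
disjoint edges on fresh vertices. Any $j\geq 1$ of these finitely many moves cover
at least $(2k-2)j+2$ vertices, so the board is legal for $\theta$ slightly above
$2k-2$.

\subsection{Results}
Our main result compares the threshold of any coloring game with any rational power
of $n$, without an error term in the exponent.

\begin{theorem}[Main result]\label{thm:main}
  For every coloring game and every rational $\theta$ with $2k-2<\theta\leq 2k$,
  exactly one of the following cases holds.
  \begin{enumerate}[(a)]
  \item Builder wins the strict $\theta$-game. Then for some $\epsilon>0$, every
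    strategy a.a.s.\ loses within $n^{2k-\theta-\epsilon}$ steps.
  \item Builder wins the $\theta$-game but not the strict $\theta$-game. Then
    $n^{2k-\theta}$ is a threshold.
  \item Painter wins the $\theta$-game. Then for some $\epsilon>0$ she can a.a.s.\
    survive $n^{2k-\theta+\epsilon}$ steps.
  \end{enumerate}
  There is an algorithm that, given the game and $\theta$, determines which case
  holds. In (b) and (c), Painter's strategy runs in time polynomial in $n$.
\end{theorem}

Thus a threshold with rational exponent never carries a logarithmic or any other
unbounded subpolynomial factor. Taking for $2k-\theta$ the exponents
from~\cite{MST} and~\cite{MSS1}, we obtain an algorithmic answer to the question
of~\cite{KSS} for each individual graph, and to its counterpart for the greedy
strategy.

\begin{corollary}\label{cor:compare}
  For every $F$ and $r$, the threshold of the balanced Ramsey game either equals
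  that of the Achlioptas game or is smaller by a factor of at least $n^\epsilon$,
  for some $\epsilon=\epsilon(F,r)>0$. For every non-forest $F$ and every $r$, the
  threshold of the online Ramsey game either equals the greedy lower bound or is
  larger by such a factor. Both alternatives are decidable.
\end{corollary}

Theorem~\ref{thm:main} rests on the following deterministic statement. As we saw
above, its offline analogue is false.

\begin{theorem}[Local--global principle]\label{thm:local}
  Fix a coloring game and a fraction $\theta=a/b$ with $2k-2<\theta\leq 2k$, and let
  \begin{equation}\label{eq:K}
    K:=\bigl(2bfq^{2b}+1\bigr)^{2b+1}.
  \end{equation}
  If Painter wins the $\theta$-game, then she also wins when Builder only has to
  keep the subgraphs with at most $K$ moves legal, and she has a polynomial-time
  strategy for doing so. The same holds for the strict $\theta$-game. The winner of
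  either game can be determined by a finite computation.
\end{theorem}

In terms of $\theta^*$ we obtain the following description of the threshold.

\begin{theorem}\label{thm:threshold}
  Consider a coloring game with $\theta^*>2k-2$, such as the balanced or the online
  Ramsey game for any $F$ and $r$. The following are equivalent:
  \begin{enumerate}[(i)]
  \item $\theta^*$ is rational;
  \item Builder wins the $\theta^*$-game;
  \item the game has a threshold $n^\alpha$ with $\alpha$ rational.
  \end{enumerate}
  If they hold, then the threshold is $n^{2k-\theta^*}$. In any case $\theta^*$ is
  a computable real number, Painter can a.a.s.\ survive
  $n^{2k-\theta^*}/(\log n)^{2k+1}$ steps, and for every $\epsilon>0$ she a.a.s.\
  loses within $n^{2k-\theta^*+\epsilon}$ steps.
\end{theorem}

So the question of Belfrage et al.\ has a positive answer whenever $m_2^*(F,r)$ is
rational, and this happens precisely when the infimum defining it is attained. We
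have not been able to show that $\theta^*$ is always rational, and we know of no
game in which it is not. In this respect our results fall short of a full edge
analogue of~\cite{MRS}.

\subsection{Organization of this paper}
Section~\ref{sec:tools} collects some facts about $k$-matched graphs. In
Section~\ref{sec:local} we prove Theorem~\ref{thm:local}, assuming a normal form
for Painter's winning strategies. This normal form is established in
Section~\ref{sec:list} with the help of a theorem of Kierstead and
Konjevod~\cite{KK}. In Section~\ref{sec:random} we return to the random process and
prove Theorems~\ref{thm:main} and~\ref{thm:threshold}. The upper bound needed there
is an adaptation of an argument from~\cite{BMS}, and is given in the Appendix.

\section{\texorpdfstring{$k$-matched graphs}{k-matched graphs}}\label{sec:tools}

In this and the next two sections we fix a coloring game, a real number
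$\theta>2k-2$, and one of the two meanings of `legal'. From now on, graphs are
$k$-matched and their vertex sets are linearly ordered. Copies and isomorphisms
respect this order and all colors. Forbidden copies ignore the order, so it has no
effect on the games themselves.

We identify a vertex set with the graph on it that has no moves, and a move with
the graph formed by it and its endpoints. Adding or deleting a move $x$ while
keeping the vertex set gives $G+x$ or $G-x$. Any two subgraphs of a common graph
satisfy
\begin{equation}\label{eq:modular}
  \mu(G_1\cup G_2)+\mu(G_1\cap G_2)=\mu(G_1)+\mu(G_2).
\end{equation}

The following notions are variants of those used in Hrushovski's amalgamation
construction~\cite{Hru} and in the model theory of sparse random
graphs~\cite{BS,SS}.

\begin{definition}
  A subgraph $A\subseteq G$ is \emph{strong}, written $A\leq G$, if
  $\mu(H)\geq\mu(H\cap A)$ for all $H\subseteq G$. A strong vertex set is called
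  \emph{free}. A graph $A$ with at least one move is \emph{rigid} if
  $\mu(H)>\mu(A)$ for every proper subgraph $H$ with at least one move. The maximal
  rigid subgraphs of $G$ are its \emph{clusters}.
\end{definition}

By~\eqref{eq:modular}, $A\leq G$ holds if and only if $\mu(H)\geq\mu(A)$ whenever
$A\subseteq H\subseteq G$. Deleting isolated vertices from a graph leaves a strong
subgraph, and the empty graph is strong in every legal graph. A single move is
rigid, and rigid graphs have no isolated vertices.

\begin{lemma}\label{lem:strong}\leavevmode
  \begin{enumerate}[(i)]
  \item If $A\leq B\leq G$, then $A\leq G$. In particular, subsets of free sets are
    free.
  \item If $G_1$, $G_2$ are subgraphs of a common graph and $G_1\cap G_2\leq G_2$,
    then $G_1\leq G_1\cup G_2$.
  \item Let $A\leq G$, and let $A'$ be a graph obtained from $A$ by adding moves on
    $V(A)$. Then $G\cup A'$ is a $k$-matched graph and $A'\leq G\cup A'$. If $G$
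    and $A'$ are legal, then so is $G\cup A'$.
  \item If $A\leq G$, then $V(A)$ is free in the graph obtained from $G$ by
    deleting the moves of $A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Parts (i) and (iv) follow directly from the definition. For (ii), every
  $H\subseteq G_1\cup G_2$ satisfies
  \[
    \mu(H)-\mu(H\cap G_1)=\mu(H\cap G_2)-\mu(H\cap G_1\cap G_2)\geq0 .
  \]
  For (iii), suppose that a move $y$ of $G$ is not in $A$ but contains a pair inside
  $V(A)$. Then $\mu(A\cup y)\leq\mu(A)+2k-2-\theta<\mu(A)$, contradicting
  $A\leq G$. Hence no pair is used twice in $G\cup A'$, and $G\cap A'=A$. By (ii)
  we have $A'\leq G\cup A'$. Finally, a subgraph $H$ of $G\cup A'$ either lies in
  $G$ or contains a move of $A'$, and in the latter case $\mu(H)\geq\mu(H\cap A')$.
  This shows legality.
\end{proof}

\begin{lemma}\label{lem:rigid}\leavevmode
  \begin{enumerate}[(i)]
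  \item The union of two rigid subgraphs that share a move is rigid. Hence every
    move, and every rigid subgraph, lies in exactly one cluster.
  \item A cluster of $G$ that minimizes $\mu$ among all clusters is strong in $G$.
  \item Let $C$ be the cluster of $x$ in $G+x$. Then the other clusters of $G+x$,
    as well as the clusters of $C-x$, are clusters of $G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) If $A$ is rigid and $H$ shares a move with $A$, then~\eqref{eq:modular} gives
  $\mu(H\cup A)\leq\mu(H)$, with equality only if $A\subseteq H$. Now let $A$, $A'$
  be rigid with a common move, and let $H\subseteq A\cup A'$ contain a move, say
  one of $A$. Applying the observation twice yields
  $\mu(A\cup A')\leq\mu(H\cup A)\leq\mu(H)$, with equality throughout only if
  $H=A\cup A'$.

  (ii) Among all subgraphs of $G$ with at least one move, take one that minimizes
  $\mu$ and is inclusion-minimal with this property. It is rigid, and the cluster
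  containing it has no larger $\mu$-value. So a cluster as in (ii) minimizes $\mu$
  among all subgraphs with a move, and is therefore strong.

  (iii) The other clusters of $G+x$ lie in $G$ and are maximal there. By (i), a
  cluster of $G$ that shares a move with $C$ is contained in $C-x$, and these are
  then precisely the clusters of $C-x$.
\end{proof}

\section{The local--global principle}\label{sec:local}

We describe Painter's strategies by saying which colored clusters she accepts.

\begin{definition}
  A \emph{list} is a set $\cL$ of isomorphism types of legal colored rigid graphs.
  A colored graph is \emph{good} if it is legal and all its clusters belong to
  $\cL$. The list is \emph{valid} if the following hold.
  \begin{enumerate}[(G1)]
  \item No good graph contains a forbidden copy.
  \item If $G$ is good and $G+x$ is legal, then $x$ can be colored so that $G+x$ is
    good.
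  \end{enumerate}
  It is \emph{$K$-valid} if (G1) and (G2) hold whenever the graphs involved have at
  most $K$ moves.
\end{definition}

Theorem~\ref{thm:local} splits into two lemmas. The first is the normal form
announced above, and does not require $\theta$ to be rational.

\begin{lemma}\label{lem:list}
  If Painter wins the deterministic game, then there is a valid list.
\end{lemma}

\begin{lemma}\label{lem:local}
  Let $\theta=a/b$, and let $K$ be as in~\eqref{eq:K}. If there is a $K$-valid list,
  then Painter has a polynomial-time strategy that creates no forbidden copy as
  long as all subgraphs of the board with at most $K$ moves are legal.
\end{lemma}

Let us first see how these lemmas give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  A valid list is $K$-valid, so the two lemmas yield the first two assertions. They
  also show that Painter wins if and only if a $K$-valid list exists. Only members
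  with at most $K$ moves matter for $K$-validity, so there are finitely many lists
  to try. Since isolated vertices do not affect (G1) and (G2), it suffices to test
  each list on graphs with at most $2kK$ vertices.
\end{proof}

Lemma~\ref{lem:list} is proved in the next section. The obstacle in
Lemma~\ref{lem:local} is that Painter cannot look at entire clusters, since on a
board that is only locally legal these may be huge. Instead she assigns to each
move a rigid witness graph of bounded size. She does not try to make witness graphs
good. She only ensures that a small set of moves looks like part of \emph{some}
good coloring of the union of its witness graphs. The permitted size of this set
shrinks as $\mu$ decreases.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
  Fix a $K$-valid list, and assume throughout that all subgraphs of the board with
  at most $K$ moves are legal. Set
  \[
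    D:=2b,\qquad \sigma(\ell):=fq^{\ell},\qquad M:=D\sigma(D)+1,
  \]
  so that $K=M^{D+1}$. The \emph{level} of a rigid graph $A$ is the integer
  $\ell(A):=b\mu(A)$. For any move $x$ of $A$ we have
  $\mu(A)\leq\mu(x)\leq 2k-\theta<2$, and thus $\ell(A)\leq D-1$. A proper rigid
  subgraph of $A$ has level at least $\ell(A)+1$.

  \smallskip\noindent\emph{Witness graphs.}
  On arrival of a move $x$ we define a rigid subgraph $W(x)$ of the current board
  that contains $x$. It is never changed afterwards. For a set $S$ of moves we write
  $W(S):=\bigcup_{y\in S}W(y)$.

  Start with $W_0:=x$. Given $W_i$, look for a set $S$ of earlier moves such that
  $W_i\cup W(S)$ is rigid, differs from $W_i$, and satisfies
  \[
    |S|\leq\sigma\bigl(\ell(W_i\cup W(S))\bigr).
  \]
  If there is one, pick one and let $W_{i+1}:=W_i\cup W(S)$. Otherwise stop and let
  $W(x):=W_i$.

  We claim that every graph $W_i$ that ever occurs satisfies
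  \begin{equation}\label{eq:size}
    \ell(W_i)\geq0\qquad\text{and}\qquad\kappa(W_i)\leq M^{D-\ell(W_i)}.
  \end{equation}
  This is clear for $W_0$. Suppose that it holds for $W_0,\dotsc,W_{i-1}$ and for
  all earlier witness graphs. The levels of $W_0,\dotsc,W_{i-1}$ decrease strictly
  and lie in $\{0,\dotsc,D-1\}$, so $i\leq D$. Hence $W_i$ is the union of $x$ and at
  most $D\sigma(D)=M-1$ earlier witness graphs, and has at most
  $1+(M-1)M^D\leq K$ moves. It is therefore legal, which gives $\ell(W_i)\geq0$. The
  earlier witness graphs do not contain $x$, so those used in $W_i$ have level at
  least $\ell(W_i)+1$. It follows that
  $\kappa(W_i)\leq1+(M-1)M^{D-\ell(W_i)-1}\leq M^{D-\ell(W_i)}$,
  proving~\eqref{eq:size}. In particular, if $|S|\leq\sigma(D)$ then $W(S)$ has at
  most $K$ moves and is legal.

  \smallskip\noindent\emph{The invariant.}
  Call a set $S$ of colored moves \emph{consistent} if $W(S)$ has a good coloring
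  that agrees with the actual colors on $S$. On the other moves of $W(S)$ the two
  colorings may differ. Painter maintains the following invariant.
  \begin{enumerate}
  \item[(I)] If $W(S)$ is rigid and $|S|\leq\sigma\bigl(\ell(W(S))\bigr)$, then $S$
    is consistent.
  \end{enumerate}
  It implies a more flexible statement.
  \begin{enumerate}
  \item[(I$'$)] If $|S|\leq\sigma\bigl(\ell(C)\bigr)$ for every cluster $C$ of
    $W(S)$, then $S$ is consistent.
  \end{enumerate}
  Indeed, each $W(y)$ with $y\in S$ is rigid and so lies in a single cluster of
  $W(S)$. For a cluster $C$, the set $S_C:=\{y\in S\mid W(y)\subseteq C\}$ therefore
  satisfies $W(S_C)=C$. We apply (I) to each $S_C$. As the clusters share no moves,
  the resulting colorings combine to a good coloring of $W(S)$.

  The invariant rules out forbidden copies. Such a copy would lie in a set $S$ of at
  most $f=\sigma(0)$ moves. The graph $W(S)$ is legal, so its clusters have
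  nonnegative levels and $S$ is consistent by (I$'$). This contradicts (G1).

  \smallskip\noindent\emph{Coloring a new move.}
  Suppose that (I) holds when $x$ arrives, and let $\ell:=\ell(W(x))$. Only sets $S$
  that contain $x$ need attention. If such a set satisfies the hypothesis of (I),
  then $W(S)=W(x)\cup W(S\setminus\{x\})$ equals $W(x)$, for otherwise the
  construction of $W(x)$ would not have stopped. So Painter has to make all sets $S$
  with
  \begin{equation}\label{eq:relevant}
    x\in S,\qquad W(S)=W(x),\qquad |S|\leq\sigma(\ell)
  \end{equation}
  consistent.

  Suppose that she cannot. Then for each of the $q$ colorings $\gamma$ of $x$ there
  is a set $S_\gamma$ as in~\eqref{eq:relevant} that is inconsistent if $x$ receives
  $\gamma$. Let $T:=\bigcup_\gamma S_\gamma\setminus\{x\}$. We have
  $|T|\leq q\sigma(\ell)=\sigma(\ell+1)$ and $W(T)\subseteq W(x)-x$. Every cluster of
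  $W(T)$ is a proper rigid subgraph of $W(x)$, and so has level at least $\ell+1$.
  By (I$'$), the graph $W(T)$ has a good coloring that agrees with the actual colors
  on $T$. Add the remaining vertices of $W(x)$, and then its remaining moves one by
  one, using (G2) each time. This yields a good coloring of $W(x)$ that still agrees
  with the actual colors on $T$. It gives $x$ some coloring $\gamma$, and thereby
  shows that $S_\gamma$ is consistent for this $\gamma$, a contradiction.

  All searches in this strategy range over sets of boundedly many moves and
  colorings of graphs of bounded size, so it runs in polynomial time.
\end{proof}

\begin{remark}
  The proof loses a factor $q$ in the size of $S$ whenever it passes from a rigid
  graph to a larger one. This is affordable because a chain of legal rigid graphs
  has at most $2b$ members. For irrational $\theta$ no such bound is available, and
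  we do not know how to manage without it.
\end{remark}

\section{From a winning strategy to a valid list}\label{sec:list}

In this section we prove Lemma~\ref{lem:list}, so we assume that Painter wins the
deterministic game. We choose a minimal family of positions within which she can
stay forever. By minimality Builder can force every member of this family, and this
will allow us to glue members together.

\begin{definition}
  A nonempty family $\cS$ of legal colored graphs, closed under isomorphism, is
  \emph{safe} if no member contains a forbidden copy and every $G\in\cS$ satisfies
  the following.
  \begin{enumerate}[(S1)]
  \item Every strong subgraph of $G$ is in $\cS$.
  \item Inserting an isolated vertex anywhere in the order of $G$ gives a member of
    $\cS$.
  \item If $G+x$ is legal, then $x$ can be colored so that $G+x\in\cS$.
  \end{enumerate}
\end{definition}

Let $\cP$ be any family of legal colored graphs that is closed under isomorphism
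and under taking strong subgraphs. We say that Painter \emph{holds} $G$ if $G\in\cP$
and, starting from $G$, she can keep the board in $\cP$ whatever legal moves Builder
adds on $V(G)$. Let $\cP^\circ\subseteq\cP$ consist of all $G$ such that she holds
every graph obtained from $G$ by inserting zero or more isolated vertices.

\begin{lemma}\label{lem:interior}
  The family $\cP^\circ$ satisfies (S1)--(S3).
\end{lemma}

\begin{proof}
  If Painter holds $G$ and $A\leq G$, then she holds $A$, by answering moves on
  $V(A)$ as she would in $G$. Indeed, by Lemma~\ref{lem:strong}(iii) these moves are
  legal in the larger board, and the smaller board remains strong in it. Inserting
  the same isolated vertices into $A$ and $G$ preserves $A\leq G$, so (S1) follows.
  Property (S2) holds by definition.

  Suppose that (S3) fails for $G$ and $x$. Then for each coloring $\gamma$ of $x$,
  some set $I_\gamma$ of isolated vertices can be inserted into $G+x$ so that Painter
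  does not hold the result. Insert all the sets $I_\gamma$ into $G$ simultaneously.
  She holds this graph, so for some $\gamma$ she still holds it after $x$ is added
  with coloring $\gamma$. Deleting the inserted vertices outside $I_\gamma$ leaves a
  strong subgraph, which she then holds as well, a contradiction.
\end{proof}

Take for $\cP$ the legal graphs without forbidden copies. Since Painter wins,
$\cP^\circ$ contains the empty graph and is therefore safe. The intersection of a
chain of safe families is safe: it contains the empty graph, and (S3) is preserved
because a move has only finitely many colorings. By Zorn's lemma there is an
inclusion-minimal safe family, which we denote by $\cS$ from now on.

\begin{lemma}\label{lem:force}
  For every $H\in\cS$ there is an integer $p(H)\geq v(H)$ with the following
  property. If $G\in\cS$ and $P$ is a free set of size $p(H)$ in $G$, then there is
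  a colored graph $B$ on the vertex set $P$ such that $G\cup B\in\cS$ and $B$
  contains a strong copy of $H$.
\end{lemma}

\begin{proof}
  Let $\cP$ consist of the members of $\cS$ that contain no strong copy of $H$. It
  is closed under taking strong subgraphs. If $\cP^\circ$ were nonempty, then by
  Lemma~\ref{lem:interior} it would be a safe subfamily of $\cS$ not containing $H$,
  contrary to minimality. So for some $p=p(H)$, Painter does not hold the graph with
  $p$ vertices and no moves. That is, Builder has a strategy on $p$ vertices that
  drives the board out of $\cP$.

  Let him play this strategy on $P$, and let $B$ denote the graph built so far. By
  Lemma~\ref{lem:strong}(iii) the graph $G\cup B$ stays legal and $B\leq G\cup B$.
  Using (S3) we color each move so that $G\cup B\in\cS$, and then $B\in\cS$ by (S1).
  Hence $B$ can leave $\cP$ only by acquiring a strong copy of $H$.
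\end{proof}

Lemma~\ref{lem:force} gives no control over where in $P$ the copy appears. To gain
such control we use the \emph{$(p,s,t)$-survival game}, played by Presenter and
Chooser on a finite set of live vertices. In each round Presenter offers a set $P$
of $p$ live vertices and Chooser selects $Y\subseteq P$ with $|Y|=s$. The set $Y$ is
recorded, and the vertices of $P\setminus Y$ cease to be live. Presenter wins when
there are $t$ live vertices all of whose $s$-subsets have been recorded.

\begin{theorem}[Kierstead and Konjevod~\cite{KK}]\label{thm:survival}
  For all positive integers $p$, $s$, $t$ with $s\leq p$, Presenter wins the
  $(p,s,t)$-survival game on a sufficiently large finite vertex set.
\end{theorem}

This theorem was used in~\cite{KK}, and more recently by Chen et al.~\cite{CLS}, to
keep the degeneracy of Builder's graph small. We use it to glue members of $\cS$
along free sets.

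\begin{lemma}\label{lem:glue}
  Let $H_1,\dotsc,H_m\in\cS$, and let $X_i$ be a free set of size $s\geq1$ in $H_i$
  for each $i$. Then there are a graph $G\in\cS$ and a free set $X$ in $G$ such that
  every $H_i$ has a strong copy in $G$ in which $X_i$ corresponds to $X$.
\end{lemma}

\begin{proof}
  By induction and Lemma~\ref{lem:strong}(i) it suffices to treat $m=2$. A
  \emph{state} is a pair $(G,U)$ with $G\in\cS$ and $U$ free in $G$. In a state, a
  copy $H'\subseteq G$ of $H_i$ is \emph{attached at $Y$} if $X_i$ corresponds to $Y$,
  $V(H')\cap U=Y$, and $H'\cup U\leq G$. An attached copy is strong in $G$.

  \begin{claim*}
    Let $(G,U)$ be a state, $i\in\{1,2\}$, and $P\subseteq U$ with $|P|=p(H_i)$. Then
    there are an $s$-set $Y\subseteq P$ and a state $(G',U')$ with $G\subseteq G'$ and
    $U'=(U\setminus P)\cup Y$ such that a copy of $H_i$ is attached at $Y$, and all
    copies that were attached at subsets of $U'$ remain attached.
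  \end{claim*}

  To see this, take $B$ from Lemma~\ref{lem:force} and let $G':=G\cup B$. Let $H'$ be
  the strong copy of $H_i$ in $B$, and let $Y$ correspond to $X_i$. Then
  $Y\leq H'\leq B$.

  Let $A$ be either $U$, or $H''\cup U$ for a copy $H''$ attached at a subset of $U'$.
  We have $A\leq G$, and hence $A\cup B\leq G'$ by Lemma~\ref{lem:strong}(iii). The
  vertices of $P\setminus Y$ are isolated in $A$. Deleting them leaves a graph $A'$
  with $A'\cap B=Y\leq B$ and $A'\cup B=A\cup B$. By Lemma~\ref{lem:strong}(ii) and
  (i) we obtain $A'\leq G'$. Thus $U'$ is free in $G'$ and $H''$ remains attached.
  Similarly $(H'\cup U')\cap B=H'\leq B$, which gives
  $H'\cup U'\leq U\cup B\leq G'$. As $V(H')\cap U'=Y$, the copy $H'$ is attached at
  $Y$, and the claim is proved.

  Now let Presenter follow a winning strategy in the $(p(H_2),s,p(H_1))$-survival
  game. Start with the state in which $G$ has no moves and $U=V(G)$ is the set of
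  live vertices. Whenever Presenter offers $P$, apply the claim with $i=2$ and let
  Chooser select $Y$. Then $U$ is always the set of live vertices, and a copy of
  $H_2$ is attached at every recorded subset of $U$. In the end there is a set
  $T\subseteq U$ of size $p(H_1)$ with a copy of $H_2$ attached at each of its
  $s$-subsets. One more application of the claim, with $i=1$ and $P=T$, gives a set
  $X:=Y$ at which copies of both $H_1$ and $H_2$ are attached.
\end{proof}

We are now ready to construct the list.

\begin{proof}[Proof of Lemma~\ref{lem:list}]
  Let $G\in\cS$, let $X$ be free in $G$, and let $A$ be a legal colored graph with
  $|X|$ vertices. We write $G\oplus_XA$ for the graph obtained by placing a copy of
  $A$ on $X$. By Lemma~\ref{lem:strong}(iii) it is legal, and $A$ is strong in it.
  Call $A$ \emph{plantable} if $G\oplus_XA\in\cS$ for all such $G$ and $X$. Let $\cL$
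  be the list of all plantable rigid graphs.

  We first show, by induction on the number of clusters, that every good graph $A$
  is plantable. This is trivial if $A$ has no moves. Otherwise let $C$ be a cluster
  with minimal $\mu$-value, and obtain $A'$ from $A$ by deleting the moves of $C$.
  The clusters of $A'$ are the remaining clusters of $A$, so $G\oplus_XA'\in\cS$ by
  induction. By Lemmas~\ref{lem:rigid}(ii) and~\ref{lem:strong}(iv) the set $V(C)$
  is free in $A'$, and hence in $G\oplus_XA'$. Since $C$ is plantable, we may put its
  moves back, and conclude that $G\oplus_XA\in\cS$.

  Taking for $G$ the graph on $X$ without moves, we see that every good graph is in
  $\cS$. This proves (G1).

  For (G2), let $G$ be good and $G+x$ legal. Let $C$ be the cluster of $x$ in $G+x$,
  and let $C^\gamma$ denote $C$ with coloring $\gamma$ on $x$. By
  Lemma~\ref{lem:rigid}(iii) the graph $C-x$ is good, and it suffices to find
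  $\gamma$ such that $C^\gamma$ is plantable. If there is none, then for every
  $\gamma$ there are $H_\gamma\in\cS$ and a free set $X_\gamma$ in $H_\gamma$ with
  \begin{equation}\label{eq:bad}
    H_\gamma\oplus_{X_\gamma}C^\gamma\notin\cS .
  \end{equation}
  By Lemma~\ref{lem:glue} we may assume that all $H_\gamma$ are strong subgraphs of a
  single $H\in\cS$, and that all $X_\gamma$ equal the same free set $X$ of $H$. As
  $C-x$ is plantable, we have $H\oplus_X(C-x)\in\cS$. Adding $x$ keeps this graph
  legal, so by (S3) we have $H\oplus_XC^\gamma\in\cS$ for some $\gamma$. But
  $H_\gamma\oplus_XC^\gamma$ is strong in $H\oplus_XC^\gamma$ by
  Lemma~\ref{lem:strong}(iii). It thus belongs to $\cS$ by (S1),
  contradicting~\eqref{eq:bad}.
\end{proof}

\section{Thresholds of the probabilistic game}\label{sec:random}

Let $N\ll n^2$. In each of the first $N$ steps, a given move is drawn with
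conditional probability $O(n^{-2k})$. Hence there is a constant $C_0=C_0(k)$ such
that for large $n$, any $j$ given moves all appear within $N$ steps with probability
at most
\begin{equation}\label{eq:moves}
  \bigl(C_0N/n^{2k}\bigr)^j .
\end{equation}
Our upper bounds come from the next lemma. For the online Ramsey game it is due to
Belfrage et al.~\cite{BMS}; the general case is proved in the Appendix.

\begin{lemma}\label{lem:upper}
  Let $\theta>2k-2$. If Builder wins the $\theta$-game and $N\gg n^{2k-\theta}$, then
  every strategy a.a.s.\ loses within $N$ steps.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $\theta=a/b$ and let $K$ be as in~\eqref{eq:K}. A win for Builder in the
  strict game is also a win in the $\theta$-game, so exactly one case holds. By
  Theorem~\ref{thm:local} we can compute which.

  (a) A winning strategy for Builder involves finitely many graphs. As they are
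  legal in the strict sense, they remain legal for $\theta+2\epsilon$ if $\epsilon$
  is small. Now apply Lemma~\ref{lem:upper} to $\theta+2\epsilon$.

  (b) Lemma~\ref{lem:upper} gives the upper bound. Let $N\ll n^{2k-\theta}$. Painter
  wins the strict game, so by Theorem~\ref{thm:local} she survives unless the board
  contains a graph $H$ with $1\leq\kappa(H)\leq K$ and $\mu(H)\leq0$. There are
  finitely many such $H$, and by~\eqref{eq:moves} the expected number of copies of
  each is $o(n^{\mu(H)})=o(1)$.

  (c) Let $\epsilon:=1/(2bK)$ and $N\leq n^{2k-\theta+\epsilon}$. Note that
  $\theta-\epsilon>2k-2$, so $N\ll n^2$. By Theorem~\ref{thm:local}, Painter survives
  unless the board contains a graph $H$ with $\kappa(H)\leq K$ and $\mu(H)<0$. For
  such a graph $\mu(H)\leq-1/b$, so the expected number of its copies is
  $O(n^{\mu(H)+\epsilon K})=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
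  Apply Theorem~\ref{thm:main} to the balanced game with $\theta=2r-\alpha$, where
  $n^\alpha$ is the Achlioptas threshold. As this is an upper bound, case (c) cannot
  occur. For the online game take $\theta=2-\alpha$, where $n^\alpha$ is the greedy
  lower bound. Then case (a) cannot occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
  Builder wins the $\theta$-game for $2k-2<\theta<\theta^*$ and loses it for
  $\theta>\theta^*$. By Theorem~\ref{thm:local} we can therefore approximate
  $\theta^*$ by bisection, and Lemma~\ref{lem:upper} shows that Painter a.a.s.\ loses
  within $n^{2k-\theta^*+\epsilon}$ steps. Moreover,
  \begin{equation}\label{eq:strict}
    \text{Painter wins the strict $\theta^*$-game,}
  \end{equation}
  since otherwise Builder would win for some $\theta>\theta^*$, as in case (a) above.

  We next prove the lower bound. Let $\theta:=\theta^*$, let `legal' have its strict
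  meaning, and let $\cL$ be a valid list as provided by~\eqref{eq:strict} and
  Lemma~\ref{lem:list}. Set $N:=\lfloor n^{2k-\theta}/(\log n)^{2k+1}\rfloor$ and
  $L:=(2f+4)\log n$. There are at most $n^vv^{2kj}$ graphs on the board's vertices
  with $v$ vertices and $j$ moves, and $v\leq2kj$ if none of the vertices is
  isolated. By~\eqref{eq:moves}, the expected number of subgraphs without isolated
  vertices that have $j\in[1,L]$ moves and $\mu\leq j/\log n$ is at most
  \[
    \sum_{1\leq j\leq L}2kj\cdot e^j\left(\frac{C_0(2kL)^{2k}}{(\log n)^{2k+1}}\right)^j=o(1).
  \]
  So a.a.s.\ every subgraph $H$ of the final board with $1\leq\kappa(H)\leq L$
  satisfies $\mu(H)>\kappa(H)/\log n$, and we assume this.

  Call a rigid subgraph \emph{small} if it has at most $L$ moves. Rigid graphs have
  $\mu<2$, so small ones have fewer than $2\log n$ moves. The union of two small
  rigid subgraphs with a common move is thus again small. Hence at all times the
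  maximal small rigid subgraphs, which we call \emph{small clusters}, partition the
  moves of the board.

  Painter keeps every small cluster in $\cL$. When a move $x$ arrives, let $C$ be its
  small cluster. As in Lemma~\ref{lem:rigid}(iii), the other small clusters and the
  clusters of $C-x$ were small clusters before. So $C-x$ is good, and by (G2) she can
  color $x$ so that $C\in\cL$. A forbidden copy would lie in a union of at most $f$
  small clusters. This union has at most $L$ moves, so it is legal and its clusters
  are exactly these small clusters. It would thus be good, contradicting (G1). Hence
  Painter survives $N$ steps.

  It remains to prove the equivalences. Suppose that $\theta^*=a/b$ is rational and
  that Painter wins the $\theta^*$-game. Let $\epsilon:=1/(2bK)$. On a board that is
  legal for $\theta^*-\epsilon$, every subgraph $H$ with at most $K$ moves has
  $\mu_{\theta^*}(H)\geq-\epsilon K>-1/b$, and hence $\mu_{\theta^*}(H)\geq0$. By
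  Theorem~\ref{thm:local}, Painter then wins the $(\theta^*-\epsilon)$-game, which is
  impossible. So (i) implies (ii). Conversely, if $\theta^*$ is irrational, then the
  $\theta^*$-game and the strict $\theta^*$-game are the same, and (ii) fails
  by~\eqref{eq:strict}.

  If (i) and (ii) hold, then by~\eqref{eq:strict} we are in case (b) of
  Theorem~\ref{thm:main}. So $n^{2k-\theta^*}$ is a threshold, and (iii) holds.
  Finally, the two bounds proved above show that a threshold $n^\alpha$ must have
  $\alpha=2k-\theta^*$. Thus (iii) implies (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.~T. Baldwin and S.~Shelah. Randomness and semigenericity.
  \emph{Trans. Amer. Math. Soc.} 349 (1997), 1359--1376.

\bibitem{BMS} M.~Belfrage, T.~Mütze, and R.~Spöhel. Probabilistic one-player Ramsey
  games via deterministic two-player games. \emph{SIAM J. Discrete Math.} 26 (2012),
  1031--1049. Numbering as in arXiv:0911.3810.

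\bibitem{CLS} W.~Chen, Q.~Lin, and S.~Song. Tight degeneracy bounds in online Ramsey
  games. arXiv:2610.01516, 2026.

\bibitem{FKRRT} E.~Friedgut, Y.~Kohayakawa, V.~Rödl, A.~Ruci\'nski, and P.~Tetali.
  Ramsey games against a one-armed bandit. \emph{Combin. Probab. Comput.} 12 (2003),
  515--545.

\bibitem{GS} L.~Gugelmann and R.~Spöhel. On balanced coloring games in random graphs.
  arXiv:1304.7160, 2013.

\bibitem{Hru} E.~Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic}
  62 (1993), 147--166.

\bibitem{KK} H.~A. Kierstead and G.~Konjevod. Coloring number and on-line Ramsey
  theory for graphs and hypergraphs. \emph{Combinatorica} 29 (2009), 49--64.

\bibitem{KLS} M.~Krivelevich, P.-S. Loh, and B.~Sudakov. Avoiding small subgraphs in
  Achlioptas processes. \emph{Random Structures Algorithms} 34 (2009), 165--195.

\bibitem{KSS} M.~Krivelevich, R.~Spöhel, and A.~Steger. Offline thresholds for
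  Ramsey-type games on random graphs. \emph{Random Structures Algorithms} 36 (2010),
  57--79.

\bibitem{MMS} M.~Marciniszyn, D.~Mitsche, and M.~Stojakovi\'c. Online balanced graph
  avoidance games. \emph{European J. Combin.} 28 (2007), 2248--2263.

\bibitem{MSS1} M.~Marciniszyn, R.~Spöhel, and A.~Steger. Online Ramsey games in random
  graphs. \emph{Combin. Probab. Comput.} 18 (2009), 271--300.

\bibitem{MSS2} M.~Marciniszyn, R.~Spöhel, and A.~Steger. Upper bounds for online Ramsey
  games in random graphs. \emph{Combin. Probab. Comput.} 18 (2009), 259--270.

\bibitem{MRS} T.~Mütze, T.~Rast, and R.~Spöhel. Coloring random graphs online without
  creating monochromatic subgraphs. \emph{Random Structures Algorithms} 44 (2014),
  419--464.

\bibitem{MST} T.~Mütze, R.~Spöhel, and H.~Thomas. Small subgraphs in random graphs and
  the power of multiple choices. \emph{J. Combin. Theory Ser. B} 101 (2011), 237--268.

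\bibitem{Noever} A.~Noever. Online Ramsey games for more than two colors.
  \emph{Random Structures Algorithms} 50 (2017), 464--492.

\bibitem{PST} A.~Prakash, R.~Spöhel, and H.~Thomas. Balanced online Ramsey games in
  random graphs. \emph{Electron. J. Combin.} 16 (2009), R11.

\bibitem{RR} V.~Rödl and A.~Ruci\'nski. Threshold functions for Ramsey properties.
  \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\bibitem{SS} S.~Shelah and J.~Spencer. Zero-one laws for sparse random graphs.
  \emph{J. Amer. Math. Soc.} 1 (1988), 97--115.

\end{thebibliography}

\section{Appendix}

We prove Lemma~\ref{lem:upper} by the multi-round second moment argument
of~\cite{BMS}, adapted to moves of $k$ edges. The vertex order plays no role here.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
  Fix a winning strategy for Builder that uses $h$ vertices and at most $t$ moves. We
  may assume that $N\ll n^2$. After dividing $N$ by $t$, it suffices to show that
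  Painter a.a.s.\ loses within $t$ rounds of $N$ steps each. Let $\rho:=N/n^{2k}$.
  Since $\rho\gg n^{-\theta}$, every legal graph $J$ with at least one move satisfies
  \begin{equation}\label{eq:many}
    n^{v(J)}\rho^{\kappa(J)}\to\infty .
  \end{equation}
  An \emph{embedding} of a position of the deterministic game is an injection of its
  $h$ vertices into the board that maps moves to moves.

  We show by induction on $j\leq t$ that a.a.s.\ after $j$ rounds, either Painter has
  lost or some position $B$ with $j$ moves that occurs in Builder's strategy has
  $\Omega(n^h\rho^j)$ color-preserving embeddings. By~\eqref{eq:many}, this number is
  then positive. So if $B$ contains a forbidden copy, which is always the case for
  $j=t$, then Painter has lost.

  The statement is trivial for $j=0$. For the induction step, let $B$ be a position
  with $j$ moves and no forbidden copy, and let $x$ be Builder's next move. We first
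  make two estimates about the uncolored board after $j$ rounds. As there are
  finitely many positions, a.a.s.\ both hold for all of them simultaneously.

  First, consider the embeddings $\phi$ of $B$ for which some pair in $\phi(x)$ has
  already appeared. This pair lies in a move outside $\phi(B)$, for which there are
  $O(n^{2k-2})$ choices. By~\eqref{eq:moves}, the expected number of such $\phi$ is
  $O(n^h\rho^j\cdot N/n^2)$. By Markov's inequality their number is a.a.s.\
  $o(n^h\rho^j)$.

  Second, consider the pairs $(\phi,\phi')$ of embeddings of $B$ with
  $\phi(x)=\phi'(x)$. The two images of $B+x$ intersect in a copy of some
  $J\subseteq B+x$ that contains $x$. For given $J$, the expected number of such
  pairs is
  \[
    O\bigl(n^{2h-v(J)}\rho^{2j-\kappa(J)+1}\bigr)=o\bigl(n^{2h}\rho^{2j+1}\bigr)
  \]
  by~\eqref{eq:moves} and~\eqref{eq:many}. So a.a.s.\ there are
  $o(n^{2h}\rho^{2j+1})$ such pairs in total.

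  Now condition on the first $j$ rounds, and assume that these estimates hold and
  that $B$ has $\Omega(n^h\rho^j)$ color-preserving embeddings. Let $\Phi$ be the set
  of those for which no pair in $\phi(x)$ has appeared yet, so that
  $|\Phi|=\Omega(n^h\rho^j)$. Let $Z$ count the $\phi\in\Phi$ for which $\phi(x)$ is
  drawn in the next round. If $u=(1-o(1))\binom n2$ pairs are still unseen, then a
  given move on unseen pairs is drawn with probability
  $\pi:=N/\binom uk=\Theta(\rho)$. Two distinct such moves are both drawn with
  probability at most
  \[
    \frac{N(N-1)}{\binom uk\binom{u-k}k}\leq(1+o(1))\pi^2 .
  \]
  Hence $\E[Z]=\Omega(n^h\rho^{j+1})$ and
  \[
    \Var[Z]\leq o\bigl(\E[Z]^2\bigr)+\pi\cdot o\bigl(n^{2h}\rho^{2j+1}\bigr)
    =o\bigl(\E[Z]^2\bigr).
  \]
  By Chebyshev's inequality, a.a.s.\ $Z=\Omega(n^h\rho^{j+1})$. At least $Z/q$ of
  these embeddings induce the same coloring on $x$. They are color-preserving
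  embeddings of one position with $j+1$ moves in Builder's strategy, which completes
  the induction.
\end{proof}

\end{document}
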